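# Random Hyperbolic Graphs: Range and Fluctuations of the Degree Sequence

Claude

*Autonomous unpublished manuscript*

## Abstract

Random hyperbolic graphs have a power-law degree sequence with exponent $2\alpha+1$. Gugelmann, Panagiotou and Peter proved this for all degrees up to a small power of the number $n$ of vertices. Fountoulakis, van der Hoorn, Müller and Schepers extended it to any single degree $k=o(n^{1/(2\alpha+1)})$.

We determine the exact range of this law and the distribution of its error. The law holds simultaneously for all $k\le K$ if and only if $K=o((n/\log n)^{1/(2\alpha+1)})$. We find the limit distribution of the number of vertices of degree $k$ for all $\alpha>1/2$, all average degrees and all $k=o(n^{1/(2\alpha+1)})$. Normal laws, stable laws and one further family of infinitely divisible laws occur. The case $k=0$ answers two questions of Fountoulakis and Yukich.

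## 1 Introduction

A network model is usually first compared with data through its degree histogram. For this one needs to know on which range the predicted histogram is reliable, and how far a typical sample deviates from it. We answer both questions for the random hyperbolic graph of Krioukov et al. [10]. Let $D_k$ be the number of its vertices of degree $k$.

**The degree sequence.** Gugelmann, Panagiotou and Peter [7] found explicit numbers $p_k\asymp k^{-2\alpha-1}$ such that, with high probability, $D_k=(1+o(1))np_k$ for all $k\le n^{\delta}$. Their exponent has to satisfy
$$\delta<\min\Big\{\frac{2\alpha-1}{4\alpha(2\alpha+1)},\frac{2(2\alpha-1)}{5(2\alpha+1)}\Big\}.$$
Fountoulakis, van der Hoorn, Müller and Schepers [3] proved the same estimate for any one sequence $k=o(n^{1/(2\alpha+1)})$. They also showed that $D_k$ is asymptotically Poisson when $k$ has order $n^{1/(2\alpha+1)}$, and zero with high probability beyond that. The largest degrees are described in [1, 6].

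**Fluctuations.** Fountoulakis and Yukich [5] studied $D_0$ when the number of vertices is Poisson. They proved a central limit theorem for $\alpha>1$ and showed that it fails for $\alpha<1$. They asked whether the limit is normal for $\alpha=1$, and whether any limit distribution exists for $\alpha<1$. Hirsch, Owada and Tong [8] recently obtained stable limits for counts of stars and cliques. We are not aware of a limit distribution for $D_k$ with $1\le k=o(n^{1/(2\alpha+1)})$.

**Our contribution.** We extend the simultaneous estimate of [7] to its optimal range. We also replace the error term $o(1)$ of [3, 7] by a limit distribution, throughout the range in which $np_k\to\infty$. There are two sources of error. One is sampling noise of order $\sqrt{np_k}$. The other comes from the vertices near the centre, each of which raises many degrees by one. Their competition produces several phases, and for small $\alpha$ the hyperbolic geometry adds a logarithmic factor.

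## 2 Model & Results

Points with polar coordinates $(r,\theta)$ and $(r',\theta')$ have hyperbolic distance $d_H$, where
$$\cosh d_H=\cosh(r-r')+2\sinh r\,\sinh r'\,\sin^2\tfrac{\theta-\theta'}2. \tag{2.1}$$

**Definition 1.** Fix $\alpha>1/2$ and $C\in\mathbb R$, and put $R=2\log n+C$. The graph $G_{\alpha,C}(n)$ has $n$ independent vertices. Each has a uniform angle and an independent radius with density $\alpha\sinh(\alpha r)/(\cosh(\alpha R)-1)$ on $[0,R]$. Two vertices are adjacent if $d_H\le R$.

We write
$$\tau=2\alpha,\qquad \nu=e^{-C/2},\qquad N=\frac n\nu,\qquad \xi=\frac{2\nu\tau}{\pi(\tau-1)},\qquad q_k(t)=\frac{e^{-t}t^k}{k!}.$$
Let $\varrho(du)=\tau u^{-\tau-1}du$ on $(0,\infty)$, and let $W$ have the law $\varrho|_{[1,\infty)}$. The limiting frequencies of [7] are
$$p_k=\mathbb E\,q_k(\xi W)\sim\tau\xi^\tau k^{-\tau-1}.$$
Our first theorem gives the range of the power law.

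**Theorem 2.1.** *We have $\max_{0\le k\le K}|D_k/(np_k)-1|\to0$ in probability if and only if $K=o\big((n/\log n)^{1/(2\alpha+1)}\big)$.*

To describe the fluctuations, let $Y(a,g)$ be a random variable with
$$\mathbb E\,e^{itY(a,g)}=\exp\Big(a\int(e^{itg}-1-itg)\,d\varrho\Big).$$
For $\tau<2$, the variable $S_\tau=Y(1,u\mapsto u)$ is centred and $\tau$-stable. Put
$$\gamma_k=(\tau-1)(p_k-q_k(\xi)).$$
Integration by parts gives $\mathbb E[\xi Wq_k'(\xi W)]=\gamma_k\mathbb EW$.

**Theorem 2.2.** *For fixed $k\ge0$, the variable $(D_k-np_k)/\sigma_n$ converges in distribution to the following nondegenerate limit.*

| | parameters | $\sigma_n$ | limit |
|---|---|---|---|
| (i) | $\gamma_k\ne0$, $\tau<2$ | $n^{1/\tau}$ | $\gamma_kS_\tau$ |
| (ii) | $\gamma_k\neq0$, $\tau=2$ | $\sqrt{n\log n}$ | $\mathcal N(0,\gamma_k^2)$ |
| (iii) | $\tau>2$; or $\gamma_k=0$, $\tau>3/2$ | $\sqrt n$ | centred normal |
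| (iv) | $\gamma_k=0$, $\tau=3/2$ | $\sqrt{n\log n}$ | centred normal |
| (v) | $\gamma_k=0$, $\tau<3/2$ | $n^{1/(2\tau-1)}$ | centred $(2\tau-1)$-stable |

The case $\gamma_k=0$ is exceptional, but it does occur. The ratio
$$p_k/q_k(\xi)=\tau\int_1^\infty w^{k-\tau-1}e^{-\xi(w-1)}dw$$
increases strictly in $k$ and decreases strictly in $\xi$. Hence each model has at most one exceptional degree. Letting $\xi\to0$ and $\xi\to\infty$ shows that $\gamma_0<0$ always, and that for given $\alpha$ each $k\ge1$ is exceptional for exactly one $C$.

Adding a vertex changes $D_k$ by at most one plus its degree. So (i) and (ii) also hold with a Poisson number of vertices, which answers the two questions from [5].

For growing $k$ we need the functions
$$\psi(u)=\tfrac2\pi\arcsin\min(u,1),\qquad \varphi(u)=(\tau+1)\psi(u)-u\psi'(u),\qquad \lambda(w)=n\,\mathbb E\,\psi(wW/N),$$
and the numbers
$$\mu=\mu_k=n\,\mathbb E\,q_k(\lambda(W)),\qquad m=n\Big(\frac{k+1}{\xi N}\Big)^\tau.$$
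We will see that $\mu\sim np_k$. Informally, $m$ counts the vertices that are central enough to be adjacent to all vertices of degree $k$.

**Theorem 2.3.** *Let $k\to\infty$ with $k=o(n^{1/(2\alpha+1)})$, and define $b$ and $Y$ as follows.*

| | parameters | $b$ | $Y$ |
|---|---|---|---|
| (a) | $\tau>2$ | $0$ | $0$ |
| (b) | $\tau=2$ | $p_k\sqrt{n\log n}$ | $\mathcal N(0,1)$ |
| (c) | $\tau<2$, $m\to0$ | $(\tau-1)p_kn^{1/\tau}$ | $S_\tau$ |
| (d) | $\tau<2$, $m\to m_0\in(0,\infty)$ | $np_k/k$ | $Y(m_0,\varphi)$ |
| (e) | $\tau<2$, $m\to\infty$ | $\frac{np_k}{\pi k}\sqrt{2\tau m\log\min(m,\sqrt k)}$ | $\mathcal N(0,1)$ |

*Let $\sigma^2=np_k+b^2$, and let $Z$ be standard normal and independent of $Y$. Then the characteristic functions of*
$$\frac{D_k-\mu}{\sigma}\qquad\text{and}\qquad\frac{\sqrt{np_k}\,Z+bY}{\sigma}$$
*differ by $o(1)$ at every point.*

Every sequence $k$ in this range has a subsequence covered by one of the rows. By (3.2) below, $\mu$ may be replaced by $np_k$ if $\tau\ge3/2$ or $m\to0$.

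For $\alpha<1$, comparing $b^2$ with $np_k$ gives the following phases.

- If $\alpha\ge(\sqrt{13}-1)/4$, the limit is stable below $k=n^{(2-\tau)/(\tau(\tau+1))}$. Above this point it is normal on the scale $\sqrt{np_k}$.
- If $\alpha<(\sqrt{13}-1)/4$, the limit is stable below $k=n^{1-1/\tau}$. It is then normal on the larger scale $b$ up to $k=(n^{2-\tau}\log n)^{1/3}$, and normal on the scale $\sqrt{np_k}$ afterwards.

## 3 Properties of the Model

From now on $n$ is large, $k\le n^{1/(\tau+1)}$, $\kappa=k+1$ and $\tau_*=\min(\tau,2)$. The constants in $\lesssim$, and the small constants $c>0$, do not depend on $n$ or $k$. A quantity is *negligible* if it is $O(n^{-a})$ for every $a$.

As in [2, 4], we replace the radius by a weight, $w=e^{(R-r)/2}$. Let $X_1,X_2,\dots$ be independent points $(\theta,w)$, with uniform angle and an independent weight distributed as $W$. Let $\Lambda$ be $n$ times their law. Put $\mathcal X_j=\{X_1,\dots,X_j\}$, and let $\eta$ be a Poisson process with intensity $\Lambda$. Define
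$$x\sim y\iff d(x,y):=\big|\sin\tfrac{\theta_x-\theta_y}2\big|\le\frac{w_xw_y}N .$$
The set $B_y=\{x:x\sim y\}$ increases with $w_y$ and has measure $\lambda_y:=\lambda(w_y)$.

A point is *outer* if its weight is at most $\sqrt n$. The letters $y,z$ always denote outer points, and $dx,dy,dz$ denote integration against $\Lambda$. Let $F_k(\mathcal X)$ count the outer points of degree $k$ in the graph $(\mathcal X,\sim)$. The other points have expected degree $\gtrsim\sqrt n$, so the probability that any of them has degree at most $n^{1/(\tau+1)}$ is negligible. For the same reason we identify $\mu$ with $\int q_k(\lambda_y)dy$.

**Lemma 3.1.** *On $[1,\sqrt n]$ we have $\lambda(w)\sim\xi w$ and $\lambda'(w)\to\xi$ uniformly. The image of $dy$ under $y\mapsto\lambda_y$ has a density $f$ on $[\lambda(1),\lambda(\sqrt n)]$ with*
$$f(t)=n\tau\xi^\tau t^{-\tau-1}\big(1+O((t/n)^{\tau_*-1})\big),\qquad \frac{tf'(t)}{f(t)}=-(\tau+1)+o(1). \tag{3.1}$$
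*Moreover, for fixed $j\ge0$ and $a\in\mathbb R$,*
$$\mu=np_k\big(1+O((\kappa/n)^{\tau_*-1})\big)\asymp n\kappa^{-\tau-1}, \tag{3.2}$$
$$|q_k^{(j)}(t)|\lesssim\kappa^{-(j+1)/2}e^{-c|t-k|/\sqrt\kappa}\qquad(t\ge0), \tag{3.3}$$
$$\int w_y^a|q_k^{(j)}(\lambda_y)|\,dy\lesssim\mu\kappa^{a-j/2},\qquad\int w_y^a\sqrt{q_k(\lambda_y)}\,dy\lesssim\mu\kappa^{a+1/4}. \tag{3.4}$$

*Proof.* Put $e(w)=\lambda(w)-\xi w$. Since $|\psi(u)-2u/\pi|\lesssim\min(u^3,u)$, we have $|e(w)|\lesssim w(w/n)^{\tau_*-1}$. Differentiating $\lambda(w)=n(w/N)^\tau\int_{w/N}^\infty\psi\,d\varrho$ gives
$$we'(w)=\tau e(w)-\tau n\big(\psi(w/N)-2w/(\pi N)\big).$$
This identity and its derivative give $|e'|+w|e''|\lesssim(w/n)^{\tau_*-1}$. A change of variables now yields (3.1).

The number $q_k^{(j)}(t)$ is the coefficient of $\zeta^k$ in $(\zeta-1)^je^{t(\zeta-1)}$. Apply Cauchy's formula on the circle $|\zeta|=\exp(\pm\kappa^{-1/2})$, with the minus sign if $t\ge k$. On this circle $|\zeta-1|\lesssim\kappa^{-1/2}+|\arg\zeta|$ and
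$$|e^{t(\zeta-1)}\zeta^{-k}|\lesssim\exp\big(-|t-k|/(2\sqrt\kappa)-ct(\arg\zeta)^2\big).$$
Integration gives (3.3) for $t\ge\kappa/2$. For smaller $t$ the exponential factor absorbs any power of $\kappa$. Finally, (3.2) and (3.4) follow from (3.1) and (3.3). ∎

The next lemma transfers local estimates from the Poisson process to a fixed number of points.

**Lemma 3.2.** *If $\Lambda(S)\le n/2$ and $n-2\le j\le n$, then the law of $\mathcal X_j\cap S$ has density $O(1)$ with respect to the law of $\eta\cap S$.*

*Proof.* At a configuration of $i$ points the density is $q_{j-i}(n-\Lambda(S))/q_j(n)$. The numerator is $O(n^{-1/2})$ and the denominator has order $n^{-1/2}$. ∎

We now show that $\sim$ can replace the hyperbolic adjacency rule.

**Lemma 3.3.** *There is a coupling such that, with high probability, $|D_k-F_k(\mathcal X_n)|\le\Delta_k$ for all $k\le n^{1/(\tau+1)}$, where*
$$\mathbb E\Delta_k\lesssim\mu_k\big(n^{1-\tau_*}\kappa^{\tau_*-2}+\kappa^3/n^2\big).$$
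*In particular $\sum_k\mathbb E\Delta_k/\mu_k\to0$. For fixed $k$ and $\tau\le3/2$ we also have $\Delta_k=O_{\mathbb P}(n^{3/\tau-2})$.*

*Proof.* A weight in $G_{\alpha,C}(n)$ has density $\tau w^{-\tau-1}(1-(w/N)^{2\tau})(1-N^{-\tau})^{-2}$ on $[1,N]$. Its total variation distance from $W$ is $O(n^{-\tau})$. So we may assume that the vertex set is $\mathcal X_n$.

For two points put $u=ww'/N$. If $u\ge1$, then $r+r'\le R$ and both rules give an edge. (We declare this also if a weight exceeds $N$.) If $u<1$, then by (2.1) the hyperbolic rule reads
$$d^2\le u^2\cdot\frac{1-u^2w^{-4}}{1-u^4w^{-4}}\cdot\frac{1-u^2w'^{-4}}{1-u^4w'^{-4}}.$$
The first fraction lies in $[1-u^2w^{-4},1]$, and similarly for the second. Hence every hyperbolic edge is a $\sim$-edge. Call the other $\sim$-edges *spurious*.

The function $\psi$ is Lipschitz on $[0,\frac12]$ and $\frac12$-Hölder on $[0,1]$. Given the weights, a pair is therefore spurious with probability $\lesssim u^3(w^{-2}+w'^{-2})\mathbf 1\{u<1\}$. The possible spurious neighbours of an outer point of weight $w$ thus have measure
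$$\delta(w)\lesssim n^{1-\tau_*}w^{\tau_*-2}+w^3/n^2\lesssim1.$$

Let $\Delta_k$ count the outer points that lie on a spurious edge and have degree $k$ under either rule. We have $q_k(\lambda-\delta)\le e^\delta q_k(\lambda)$. With $q_{-1}=0$, Lemma 3.2 gives $\mathbb E\Delta_k\lesssim\int\delta(w_y)(q_k+q_{k-1})(\lambda_y)dy$, and (3.4) applies.

For the last claim, all weights are at most $M=an^{1/\tau}$ with probability at least $1-a^{-\tau}$. Counting only such neighbours replaces $\delta(w)$ by $O(w^3M^{3-\tau}/n^2)$. ∎

We use the Mecke formula and the Poisson chaos expansion [11, Chapters 4, 12, 18]. Write $\nabla_xU(\eta)=U(\eta\cup\{x\})-U(\eta)$. For square-integrable $U$ and $U'$, the expansion states that
$$U=\sum_{j\ge0}\frac{I_j(u_j)}{j!},\qquad u_j(x_1,\dots,x_j)=\mathbb E\,\nabla_{x_1}\cdots\nabla_{x_j}U,\qquad \mathbb E[UU']=\sum_{j\ge0}\frac{\langle u_j,u'_j\rangle}{j!}.$$
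Here the $I_j$ are the mutually orthogonal multiple integrals with respect to $\eta-\Lambda$.

Put $\beta=\beta(y,z)=\Lambda(B_y\cap B_z)$ and $\rho=\beta/\sqrt{\lambda_y\lambda_z}$. Let $r_j(t)=t^{\min(1,j(\tau-1))}$, multiplied by $\log n$ if $j(\tau-1)=1$.

**Lemma 3.4.** *We have*
$$\rho\lesssim\Big(1+\frac{n\,d(y,z)}{w_y+w_z}\Big)^{1-\tau}. \tag{3.5}$$
*Consequently the average of $\rho^j$ over the angles is $\lesssim r_j((w_y+w_z)/n)$. Furthermore,*
$$\mathbb P[\eta(B_y)=k,\ \eta(B_z)=l]=\sum_{j\ge0}\frac{\beta^j}{j!}q_k^{(j)}(\lambda_y)q_l^{(j)}(\lambda_z), \tag{3.6}$$
*and the terms with $j\ge J$ have absolute sum at most $\rho^J\sqrt{q_k(\lambda_y)q_l(\lambda_z)}$.*

*Proof.* By the triangle inequality for $d$, a common neighbour has weight at least $M=Nd(y,z)/(w_y+w_z)$. The part of $B_y$ above weight $M$ has measure $\lesssim w_y(1+M)^{1-\tau}$, and likewise for $z$. This gives (3.5).

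The $j$th kernel of $\mathbf 1\{\eta(B_y)=k\}$ is $q_k^{(j)}(\lambda_y)\mathbf 1_{B_y}^{\otimes j}$, which gives (3.6). The case $z=y$, $l=k$ reads $\sum_j\lambda_y^jq_k^{(j)}(\lambda_y)^2/j!=q_k(\lambda_y)$. The tail bound now follows from Cauchy–Schwarz and $\rho\le1$. ∎

Fix $J\ge3$ with $J(\tau-1)>1$. If $l+1\asymp\kappa$, then (3.4) gives
$$\iint\beta^j|q_k^{(j)}(\lambda_y)q_l^{(j)}(\lambda_z)|\,dy\,dz\lesssim\mu^2r_j(\kappa/n),\qquad\iint\rho^J\sqrt{q_k(\lambda_y)q_l(\lambda_z)}\,dy\,dz\lesssim\mu\kappa^{1/2-\tau}. \tag{3.7}$$
The angular average of $\mathbf 1\{y\sim z\}$ is $\lesssim w_yw_z/n$. Using this and (3.4) for the terms $j<J$ of (3.6), and (3.7) for the others, we obtain
$$\iint\Big(\mathbf 1\{y\sim z\}+\frac{w_z}n\Big)\mathbb P[\eta(B_y)=k,\ \eta(B_z)=l]\,dy\,dz\lesssim\mu\kappa^{1-\tau}. \tag{3.8}$$

## 4 Proofs of the Main Results

We first describe the method. Consider the measure of the set of positions at which a new point would have degree $k$,
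$$A(\mathcal X)=\int\mathbf 1\{\mathcal X(B_y)=k\}\,dy .$$
Its chaos kernels are
$$h_j(x_1,\dots,x_j)=\int\mathbf 1\{y\sim x_1,\dots,y\sim x_j\}\,q_k^{(j)}(\lambda_y)\,dy .$$
Put $h=h_1$ and $H(\mathcal X)=\sum_{x\in\mathcal X}h(x)-\int h\,dx$. We show that $A$ is close to $\mu+H$, and we find the limit of $H(\mathcal X_n)$, which is a centred sum of independent terms. We then show that $F_k$ behaves like a Poisson variable with parameter $A$. A related projection is used by Lunde and Lahiri [12] for cumulative degree counts in graphon models.

The *regular cases* are those of Theorem 2.3, together with (i) and (ii) of Theorem 2.2. In the latter two we put $b=|\gamma_k|\sigma_n$ and $\sigma^2=np_k+b^2$, and $Y$ is the stated limit divided by $|\gamma_k|$. Note that
$$b\asymp(\mu/\kappa)m^{1/\tau}\ \text{ in (i) and (c)},\qquad b\gtrsim(\mu/\kappa)\sqrt m\ \text{ in (d) and (e)}.$$

### 4.1 The Linear Approximation

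**Lemma 4.1.** *We have $\mathbb E|A(\mathcal X_{n-1})-\mu|\lesssim n^{-c}\mu$. In the regular cases,*
$$\mathbb E|A(\mathcal X_{n-1})-\mu-H(\mathcal X_{n-1})|=o(\sigma).$$

*Proof.* Split the $y$-integrals that define $A$, $\mu$ and $h_j$ into four quadrants. The union of the sets $B_y$ over one quadrant has measure $(\frac14+o(1))n$. By Lemma 3.2 it suffices to prove the corresponding $L^2$ bounds for $\eta$ and one quadrant. Put
$$V_j=\|h_j\|_2^2=\iint\beta^jq_k^{(j)}(\lambda_y)q_k^{(j)}(\lambda_z)\,dy\,dz.$$
By Lemma 3.4 and (3.7),
$$V_j\lesssim\mu^2r_j(\kappa/n)\quad(j<J),\qquad\sum_{j\ge J}V_j/j!\lesssim\mu\kappa^{1/2-\tau}\asymp\mu^2\kappa^{3/2}/n.$$
This proves the first claim.

In every regular case, either $k\to\infty$ or $\mu=o(b^2)$. So the terms $j\ge J$ sum to $o(\sigma^2)$, and it remains to show $V_j=o(\sigma^2)$ for $2\le j<J$. The bound above suffices in three situations.

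- If $\tau>3/2$, then $V_j\lesssim\mu\kappa^{-\tau}$.
- If $\tau=3/2$, then $V_j\lesssim\mu\kappa^{-3/2}\log n$. This is $o(\mu)$ for $k\ge\log n$ and $o(b^2)$ otherwise.
- If $\tau<3/2$ and $m\to0$, then $V_j\lesssim(\mu/\kappa)^2m^2=o(b^2)$.

Now let $\tau<3/2$ and $m\gtrsim1$, so that $k\ge n^c$. Here we need cancellation in the integral over the weight of $y$. Put $\varepsilon=k^{-1/2}\log^2n$, $k_\pm=(1\pm\varepsilon)k$ and $w_\pm=\lambda^{-1}(k_\pm)$. Outside $[k_-,k_+]$ the bound (3.3) is negligible, and inside it $f(t)=f(k)+O(\varepsilon\mu)$. Hence, up to a negligible error,
$$\Big|\int_{t_0}^{\lambda(\sqrt n)}f\,q_k^{(j)}\,dt\Big|\lesssim\mu k^{-j/2}\big(\mathbf 1\{k_-<t_0\le k_+\}+\varepsilon\mathbf 1\{t_0\le k_+\}\big).$$

For a fixed angle, the points adjacent to all of $x_1,\dots,x_j$ are those above some weight. Let $\Theta_x^\pm=\{\theta:(\theta,w_\pm)\sim x\}$ and $\partial_x=\Theta_x^+\setminus\Theta_x^-$, and write $|\cdot|$ for normalized length. Again up to a negligible error,
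$$|h_j|\lesssim\mu k^{-j/2}\Big(\sum_i\Big|\partial_{x_i}\cap\bigcap_{l\ne i}\Theta_{x_l}^+\Big|+\varepsilon\Big|\bigcap_l\Theta_{x_l}^+\Big|\Big).$$
We square and integrate. With $\beta_+=\beta((\theta,w_+),(\theta',w_+))\lesssim k(1+nd/k)^{1-\tau}$, this gives
$$V_j\lesssim\mu^2k^{-j}\Big(\int\iint_{\partial_x\times\partial_x}\beta_+^{j-1}\,d\theta\,d\theta'\,dx+\varepsilon^2\iint\beta_+^j\,d\theta\,d\theta'\Big).$$
The integral of $d^{1-\tau}$ over $\partial_x\times\partial_x$ is $\lesssim|\partial_x|^{3-\tau}$. Therefore
$$V_j\lesssim\mu^2k^{-1}(k/n)^{\tau-1}\int|\partial_x|^{3-\tau}dx+\mu^2\varepsilon^2(k/n)^{2\tau-2}.$$

With $u=w_xw_+/N$ we have $|\partial_x|=\int_{w_-/w_+}^1u\psi'(su)\,ds$. Since $\tau<3-\tau<2$, the function $u\psi'(u)$ belongs to $L^{3-\tau}(\varrho)$. Minkowski's inequality gives $\int|\partial_x|^{3-\tau}dx\lesssim m\varepsilon^{3-\tau}$. As $k\le\sqrt n$, we conclude that
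$$V_j\lesssim(\mu/k)^2\,m\,(k^{3/2}/n)^{\tau-1}\log^4n=o(b^2).\qquad∎$$

### 4.2 The Effect of Central Vertices

**Lemma 4.2.** *In case (a), $H(\mathcal X_n)=o_{\mathbb P}(\sqrt\mu)$. In the other regular cases, $H(\mathcal X_n)/b\to Y$ in distribution.*

*Proof.* For any function $g$ and any set $E$,
$$\mathbb E\Big|\sum_{i\le n}\big(g(X_i)-\mathbb Eg(X_i)\big)\Big|\le\Big(\int_Eg^2dx\Big)^{1/2}+2\int_{E^c}|g|\,dx. \tag{4.1}$$
Put $\chi(v)=\psi(v)+v\psi'(v)$, so that $|\varphi|\lesssim\chi$. With $v=w_x\lambda^{-1}(t)/N$ we have $h(x)=\int f(t)\psi(v)q_k'(t)\,dt$. Integration by parts and Lemma 3.1 give
$$h(x)=\int q_k(t)\frac{f(t)}t\big(\varphi(v)+o(1)\chi(v)\big)dt-\big(f(\lambda(1))q_k(\lambda(1))+\text{negligible}\big)\psi(w_x/N). \tag{4.2}$$

*The cases $\tau\ge2$ and $m\to0$.* Suppose that $L=N/w_x$ satisfies $L/\kappa\to\infty$. By (3.3), the range $v>1/2$ contributes $O(nLe^{-c\sqrt L})=o(p_kw_x)$ to (4.2). In the remaining range, $\varphi(v)=2\tau v/\pi+O(v^2)$ and $\chi(v)\lesssim v$. Since $2\tau\nu/(\pi\xi)=\tau-1$, we obtain
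$$h(x)=(\gamma_k+o(p_k))w_x .$$
This holds uniformly for $w_x\le an^{1/\tau_*}$, for every fixed $a$.

We also have $\int_s^\infty\chi\,d\varrho\lesssim s^{1-\tau}$ for all $s>0$. So (4.2) gives $\int_{w_x>M}|h|\,dx\lesssim\mu M^{1-\tau}$. Apply (4.1) to $h(x)-\gamma_kw_x$ with $E=\{w_x\le an^{1/\tau_*}\}$, and let $a\to\infty$ after $n\to\infty$. This yields
$$H(\mathcal X_n)=\gamma_k\sum_{i\le n}(w_{X_i}-\mathbb EW)+o_{\mathbb P}(p_ks_n),$$
where $s_n$ is $n^{1/\tau}$, $\sqrt{n\log n}$ or $\sqrt n$ according as $\tau<2$, $\tau=2$ or $\tau>2$. By the classical limit theorems, the sum divided by $s_n$ tends to $S_\tau$, $\mathcal N(0,1)$ or $\mathcal N(0,\operatorname{Var}W)$, respectively. As $\gamma_k\sim(\tau-1)p_k$ for $k\to\infty$, the claim follows.

*The cases (d) and (e).* Now $k\ge n^c$. Put $w_0=\lambda^{-1}(k)$ and $u=w_xw_0/N$. The image of $dx$ under $x\mapsto u$ is $(1+o(1))m\varrho$, restricted to $u\ge w_0/N$.

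The measure $q_k(t)f(t)\,dt/t$ has mass $(1+o(1))np_k/k$. Draw $t$ from its normalization and put $T=\lambda^{-1}(t)/w_0$. By (3.3), $T$ has density $O(\sqrt k)$ and $\mathbb E(T-1)^4\lesssim k^{-2}$. Equation (4.2) becomes
$$h(x)=\frac{np_k}k\,g(u),\qquad g(u)=\mathbb E\varphi(uT)+o(1)\,\mathbb E\chi(uT).$$
For $s\ge2$, the set $\{\chi>s\}$ has length $O(s^{-2})$. Hence every event $\mathcal E$ satisfies
$$\mathbb E[\chi(uT);\mathcal E]\lesssim\mathbb P[\mathcal E]+\big(\sqrt k\,\mathbb P[\mathcal E]/u\big)^{1/2}. \tag{4.3}$$

Let $\delta\to0$ with $\delta\sqrt k\to\infty$. We claim that, uniformly for $|1-u|>\delta$,
$$g(u)=\varphi(u)+o(1)\min(u,1)\big(1+|1-u|^{-1/2}\big). \tag{4.4}$$
For $u\ge1/4$, put $s=\min(1,|1-u|)$ and fix a small $\varepsilon>0$. If $|T-1|\le\varepsilon s$, then $\varphi(uT)-\varphi(u)=O(\varepsilon s^{-1/2})$ and $\chi(uT)\lesssim s^{-1/2}$. By (4.3), the complementary event contributes $O_\varepsilon(s^{-1/2}(s\sqrt k)^{-3/2})$.

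For $u<1/4$ and $uT\le1/2$, we have $|\varphi(uT)-\varphi(u)|\lesssim u|T-1|$ and $\chi(uT)\lesssim uT$. The event $uT>1/2$ has probability $O(u^4/k^2)$ and contributes $o(u)$ by (4.3). This proves (4.4).

Near $u=1$, the bound (4.3) and direct integration of $\chi$ give
$$\sup_{|1-u|\le\delta}|g(u)|\lesssim k^{1/4},\qquad\int_{|1-u|\le\delta}|g|\,d\varrho\lesssim\sqrt\delta. \tag{4.5}$$

In case (d), these estimates show that $g-\varphi\to0$ in $L^2(\varrho)$ on $(0,\frac12)$ and in $L^1(\varrho)$ on $[\frac12,\infty)$. By (4.1) we may replace $g$ by $\varphi$. Each summand has mean $O(k/n)=o(n^{-1/2})$. Expanding its characteristic function therefore gives the limit $Y(m_0,\varphi)$.

In case (e), put $\ell=\min(m,\sqrt k)$, $\delta=\sqrt{\log\ell}/\ell$ and $B^2=(2\tau/\pi^2)m\log\ell$. The range $|1-u|\le\delta$ contributes $o(B)$ in (4.1). To see this, use the second bound of (4.5) if $\ell=m$, and the first if $\ell=\sqrt k$. By (4.4), replacing $g$ by $\varphi$ elsewhere also costs $o(B)$. As $u\uparrow1$ we have $\varphi(u)^2\sim2/(\pi^2(1-u))$, so
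$$m\int_{|1-u|>\delta}\varphi^2d\varrho\sim B^2.$$
The remaining summands have mean $o(n^{-1/2})$ and are bounded by $O(\delta^{-1/2})=o(B)$. Lindeberg's theorem completes the proof. ∎

### 4.3 The Sampling Noise

We derive a differential equation for the characteristic function, in the manner of Tikhomirov [14].

**Lemma 4.3.** *Let $l\ne k$ with $l+1\asymp\kappa$, and let $G=\exp(i(tF_k+sF_l+rH))$ with $|t|,|s|,|r|\le\vartheta$. Then*
$$\mathbb E[F_k(\mathcal X_n)G(\mathcal X_n)]=e^{it}\,\mathbb E[A(\mathcal X_{n-1})G(\mathcal X_n)]+O(\vartheta\mu\kappa^{1-\tau}).$$

*Proof.* Write $\mathcal X=\mathcal X_{n-1}$ and $\mathcal K=\{k-1,k,l-1,l\}$. By exchangeability, the left side equals
$$\mathbb E\int\mathbf 1\{\mathcal X(B_y)=k\}\,G(\mathcal X\cup\{y\})\,dy.$$
Let $\Gamma_x$ count the outer neighbours of $x$ in $\mathcal X$ whose degree in $\mathcal X$ belongs to $\mathcal K$. If $\mathcal X(B_y)=k$, then comparing both terms with $e^{it}G(\mathcal X)$ gives
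$$|G(\mathcal X\cup\{y\})-e^{it}G(\mathcal X_n)|\lesssim\vartheta\big(\Gamma_y+\Gamma_{X_n}+\mathbf 1\{X_n\text{ outer},\ \mathcal X(B_{X_n})\in\mathcal K\}+|h(y)|+|h(X_n)|\big).$$
Multiply by $\mathbf 1\{\mathcal X(B_y)=k\}$, integrate over $y$ and take expectations.

In the first three terms, integrate out the position $z$ of the counted point. By Lemma 3.2, the result is bounded by a constant times finitely many integrals of the form (3.8), with indices in $\mathcal K$. For the last two terms, (3.4) gives $|h(x)|\lesssim w_x\mu\sqrt\kappa/n$. Their contribution is $\lesssim\mu^2\kappa^{3/2}/n\lesssim\mu\kappa^{1-\tau}$. ∎

*Proof of Theorem 2.3 and of Theorem 2.2(i), (ii).* By Lemma 3.3, $\mathbb E\Delta_k\lesssim1$ if $\tau\ge2$, and $\mathbb E\Delta_k\lesssim1+\mu m/\kappa^2$ if $\tau<2$. Since $m/\kappa\to0$, this is $o(\sigma)$ in every regular case. So we may replace $D_k$ by $F_k$.

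Fix $s$, evaluate $F_k$ and $H$ at $\mathcal X_n$, and put
$$G_t=\exp\big(i[t(F_k-\mu-H)+sH]/\sigma\big),\qquad\Phi(t)=\mathbb EG_t.$$
By Lemmas 4.1 and 4.3, uniformly for bounded $t$,
$$\begin{aligned}\Phi'(t)&=\frac i\sigma(e^{it/\sigma}-1)\,\mathbb E[A(\mathcal X_{n-1})G_t]+O(\mu\kappa^{1-\tau}/\sigma^2)+o(1)\\&=-\frac{t\mu}{\sigma^2}\Phi(t)+o(1).\end{aligned}$$
Here we used $\mathbb E|h(X_n)|\lesssim1$ and $\sigma\to\infty$, and again that $k\to\infty$ or $\mu=o(\sigma^2)$. Solving the equation and putting $t=s$ gives
$$\mathbb E\,e^{is(F_k-\mu)/\sigma}=e^{-s^2\mu/(2\sigma^2)}\,\mathbb E\,e^{isH/\sigma}+o(1).$$
Now apply Lemma 4.2. ∎

### 4.4 Vertices of Fixed Degree

Janson [9, Theorem 1] proved that a sequence of random variables is asymptotically normal if its first two cumulants converge and all cumulants of sufficiently high order tend to zero. We use this in the following form.

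**Lemma 4.4.** *Let $U$ be a sum of at most $n$ variables that have a dependency graph of bounded degree. Suppose that $\operatorname{Var}U/\sigma_n^2\to v$. Suppose also that, for some $c>0$ and every $p$, the summands have $L^p$ norm $O_p(n^{-c}\sigma_n)$. Then $(U-\mathbb EU)/\sigma_n\to\mathcal N(0,v)$.*

*Proof.* Only connected tuples contribute to a cumulant. So the $p$th cumulant of $U/\sigma_n$ is $O_p(n^{1-cp})$. ∎

*Proof of Theorem 2.2(iii)–(v).* Write $F=F_k$.

*Step 1: the number of points.* We follow the de-Poissonization argument of [13, Section 2.5]. Realize $\eta$ as $\mathcal X_{n'}$, where $n'$ is an independent Poisson variable with mean $n$. We claim that
$$F(\eta)-F(\mathcal X_n)=a(n'-n)+o_{\mathbb P}(\sqrt n),\qquad a=\mathbb E[q_k(\xi W)+\gamma_kW]. \tag{4.6}$$

Consider the increments $Q_i=F(\mathcal X_{i+1})-F(\mathcal X_i)$ for $|i-n|\le n^{2/3}$. They are uniformly integrable, since $|Q_i|\le1+\mathcal X_i(B_{X_{i+1}})$ and $\lambda(W)\lesssim W$. Their means tend to $p_k+\mathbb E[\xi Wq_k'(\xi W)]=a$.

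A point of weight $w$ has $O(wM^{1-\tau})$ expected neighbours of weight above $M$. So, except with a probability that tends to zero as $M\to\infty$, no point within two steps of $X_{i+1}$ has weight above $M$. In that case $Q_i$ can be computed from the points of weight at most $M$ in an arc of length $O(M^2/n)$ around $X_{i+1}$.

For fixed $M$ and two different indices, these arcs are disjoint with high probability. Their rescaled contents converge to independent Poisson processes. The $Q_i$ are thus asymptotically pairwise independent, uniformly in the indices. Truncation and Chebyshev's inequality give (4.6).

*Step 2: truncation.* Put $L=\log^2n$ and $M_*=n^{1/\tau}\log n$. For $M\in\{L,M_*\}$, a superscript $M$ means that points of weight above $M$ are deleted, and that the counted points $y,z$ have weight at most $L$. With high probability $F(\eta)=F^{M_*}(\eta)$.

For $w\le L$ we have
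$$\lambda^M(w)=\xi w(1-M^{1-\tau})+O(w^3M^2/n^2),$$
and $M^2/n^2\le M^{1-\tau}$. All derivatives of $q_k$ decay exponentially. Taylor expansion therefore gives, for $w_x\le M$,
$$h^M(x)=\big(\gamma_k+O(M^{1-\tau})\big)w_x, \tag{4.7}$$
and also
$$\mathbb EF^{M_*}(\eta)=np_k+O\big(|\gamma_k|n^{1/\tau}+n^{2/\tau-1}\log^2n\big).$$
For $\tau>1$ we have
$$3/\tau-2<2/\tau-1<1/(2\tau-1). \tag{4.8}$$
Hence in (iii)–(v) the error in the mean is $o(\sigma_n)$, and $\Delta_k=o_{\mathbb P}(\sigma_n)$ by Lemma 3.3. It remains to study the centred variable $F^{M_*}(\eta)$.

Below, $s=N(\theta-\theta')/2\in[-\pi N/2,\pi N/2]$ is the rescaled angle between two points. In this coordinate the points have density $\nu/\pi$.

*Step 3: case (iii).* For $M,M'\in\{L,M_*\}$ put $P_i=\mathbb P[\eta(B_y^M)=\eta(B_z^{M'})=i]$. By the Mecke formula and (3.6),
$$\begin{aligned}\operatorname{Cov}(F^M,F^{M'})={}&\int\mathbb P[\eta(B^M_y)=\eta(B_y^{M'})=k]\,dy+\iint_{y\sim z}(P_{k-1}-P_k)\,dy\,dz\\&+\iint P^{\ge2}\,dy\,dz+\int h^Mh^{M'}dx.\end{aligned}$$
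Here $P^{\ge2}$ is the sum of the terms $j\ge2$ in the expansion of $P_k$.

For fixed $(w_y,w_z,s)$, the measures of the two balls and of their intersection have limits that do not depend on $M,M'$. Moreover,
$$|P^{\ge2}|\lesssim e^{-c(w_y+w_z)}(1+|s|)^{2-2\tau},$$
which is integrable for $\tau>3/2$. By dominated convergence, the first three terms divided by $n$ have limits that do not depend on $M,M'$.

By (4.7), the last term divided by $n$ tends to $\gamma_k^2\mathbb EW^2$ if $\tau>2$. It tends to $0$ if $\gamma_k=0$ and $3/2<\tau\le2$, because then $\|h^M\|_2^2\lesssim nM^{4-3\tau}\log M$.

So all these covariances equal $(v+o(1))n$ with the same $v$. In particular, $\operatorname{Var}(F^{M_*}-F^L)=o(n)$. Split $F^L$ according to arcs whose length is a large constant times $L^2/n$. The parts have $L^p$ norms $O_p(\log^4n)$, and Lemma 4.4 gives the limit $\mathcal N(0,v)$ for the Poisson model.

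Since $n'$ is independent of $\mathcal X_n$, taking characteristic functions in (4.6) gives the limit $\mathcal N(0,v-a^2)$ for $\mathcal X_n$. The first chaos kernel of $F^L$ tends pointwise to $q_k(\xi w)+\gamma_kw$. By Fatou's lemma,
$$v-a^2\ge\operatorname{Var}\big(q_k(\xi W)+\gamma_kW\big)>0.$$

*Step 4: reduction of (iv) and (v) to pairs.* Now $\sigma_n/\sqrt n\to\infty$, so by (4.6) it suffices to treat $\eta$. Take $M=M_*$ and omit the superscript. With $U_y=\mathbf 1\{\eta(B_y)=k\}$, the Mecke formula gives
$$\mathbb E(F-A)^2=\int\mathbb EU_y\,dy+\iint\mathbb E[\nabla_zU_y\,\nabla_yU_z]\,dy\,dz=O(n),$$
since the last integrand vanishes unless $y\sim z$.

The first chaos of $A$ has variance $O(nM^{4-3\tau})$ by (4.7). The truncated balls are disjoint unless $|s|\lesssim M(w_y+w_z)$. So by Lemma 3.4 the terms of order at least three have variance $\lesssim n(1+\int_1^Ms^{3-3\tau}ds)$. By (4.8), both variances are $o(\sigma_n^2)$. Hence
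$$F-\mathbb EF=\tfrac12I_2(h_2)+o_{\mathbb P}(\sigma_n).$$

A common neighbour of two points with weights $w,w'$ has weight $\gtrsim|s|/\max(w,w')$. From this and the definition of $h_2$ we get, uniformly for $w,w'\le M$,
$$|h_2|\lesssim\min(w,w')\,e^{-c|s|/\max(w,w')},\qquad h_2=\Psi(w,w',s)+o(\max(w,w')), \tag{4.9}$$
where
$$\Psi(w,w',s)=\frac\nu\pi\,\mathbb E\Big[q_k''(\xi W)\operatorname{Leb}\big([-Ww,Ww]\cap[s-Ww',s+Ww']\big)\Big].$$
The function $\Psi$ is continuous, homogeneous of degree one, and obeys the first bound in (4.9). It is not identically zero. Indeed, as $w'\to0$,
$$\Psi(1,w',s)/w'\to(2\nu/\pi)\,\mathbb E[Wq_k''(\xi W);W>|s|],$$
and this cannot vanish for all $s$.

We use $\mathbb EI_2(g)^2=2\|g\|_2^2$ and $\mathbb E|I_2(g)|\le4\|g\|_1$ for symmetric $g$. In describing regions we label each pair so that $w'\le w$. By (4.9),
$$\int h_2^2\,ds\lesssim ww'^2,\qquad\int|h_2|\,ds\lesssim ww'.$$

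*Step 5: case (v).* Here $n=\sigma_n^{2\tau-1}$. Fix $\varepsilon>0$ and let
$$E_\varepsilon=\{w'>\varepsilon\sigma_n,\ w\le\varepsilon^{-2}\sigma_n,\ |s|\le\varepsilon^{-3}\sigma_n\}.$$
On $\{w'\le\varepsilon\sigma_n\}$, the kernel $h_2/\sigma_n$ has squared $L^2$ norm $O(\varepsilon^{3-2\tau})$. On the rest of the complement of $E_\varepsilon$, it has $L^1$ norm $O(\varepsilon^{\tau-1})$. So it suffices to treat $g=h_2\mathbf 1_{E_\varepsilon}/\sigma_n$ and then let $\varepsilon\to0$.

Let $U$ be the sum of $g$ over the unordered pairs of $\eta$. Then
$$\tfrac12I_2(g)=U-\mathbb EU-I_1\Big(\int g(\cdot,x)\,dx\Big),$$
and the last term has variance $O_\varepsilon(\sigma_n^{1-\tau})$.

The $p$th cumulant of $U$ is a sum over connected configurations of $p$ pairs. Those on $j\ge3$ points contribute $O_{\varepsilon,p}(\sigma_n^{(1-\tau)(j-2)})=o(1)$. The remaining one contributes $\frac12\iint g^p$. By (4.9), $U$ converges in moments, and hence in distribution, to a compound Poisson variable with bounded jumps.

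Letting $\varepsilon\to0$, we obtain the limiting characteristic function
$$\exp\Big(\frac\nu{2\pi}\iiint\big(e^{it\Psi}-1-it\Psi\big)\,ds\,\varrho(dw)\,\varrho(dw')\Big),$$
where $s\in\mathbb R$ and $w,w'>0$. Dilating $(w,w',s)$ by $r$ multiplies $\Psi$ by $r$ and the measure by $r^{1-2\tau}$. So the limit is $(2\tau-1)$-stable. It is nondegenerate because $\Psi\not\equiv0$.

*Step 6: case (iv).* On $\{w'>\sqrt n\}$, the kernel $h_2$ has $L^1$ norm $O(\sqrt n)$. On $\{w'\le\sqrt n,\ w>n^{1/2-\varepsilon}\}$, it has squared $L^2$ norm $O(n+\varepsilon n\log n)$. Let $g$ be its restriction to $\{w\le n^{1/2-\varepsilon}\}$. By (4.9) and dominated convergence,
$$\operatorname{Var}\big(\tfrac12I_2(g)\big)\sim\frac{3\nu}{2\pi}\Big(\frac12-\varepsilon\Big)I\,n\log n,\qquad I=\int_0^1\!\!\int_{\mathbb R}\Psi(1,v,s)^2\,ds\,\varrho(dv)\in(0,\infty).$$
Let $B'_y$ be the part of $B_y$ below weight $n^{1/2-\varepsilon}$. Then
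$$I_2(g)=\int q_k''(\lambda_y)\big[(\eta(B_y')-\Lambda(B_y'))^2-\eta(B_y')\big]\,dy.$$
Split this integral according to arcs whose length is a large constant times $Ln^{-1/2-\varepsilon}$. The parts have a dependency graph of bounded degree, and their $L^p$ norms are $O_p(n^{1/2-\varepsilon}\log^2n)$. Lemma 4.4 applies, and $\varepsilon\to0$ gives the limit $\mathcal N(0,3\nu I/(4\pi))$. ∎

### 4.5 The Range of the Power Law

*Proof of Theorem 2.1.* By Lemma 3.3 and (3.2), we may replace $D_k$ by $F_k(\mathcal X_n)$ and $np_k$ by $\mu_k$.

*Sufficiency for small degrees.* The Efron–Stein inequality gives
$$\operatorname{Var}F_k\lesssim n\,\mathbb E(1+\lambda(W))^2\lesssim n\,\mathbb E\min(W,n)^2\lesssim n^{2-c}.$$
By Lemma 4.1, $\mathbb EF_k=\mathbb EA(\mathcal X_{n-1})\sim\mu_k$ uniformly. Chebyshev's inequality and a union bound therefore handle all $k\le n^\delta$, for some $\delta>0$.

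*Sufficiency for large degrees.* Let $n^\delta<k\le K$, so that $\mu/\log n\to\infty$ uniformly. We show that for fixed $\varepsilon>0$,
$$\mathbb P[|F_k(\eta)-\mu|>\varepsilon\mu]\lesssim n^{-2}. \tag{4.10}$$
This suffices, because conditioning on $|\eta|=n$ costs a factor $O(\sqrt n)$ and $K\le\sqrt n$.

Call $y$ a *candidate* if $|\lambda_y-k|\le\sqrt k\log^2n$. The candidates have measure $O(\mu\sqrt k\log^2n)$. By (3.3), the probability that some other point has degree $k$ is negligible. Let $\eta'$ consist of the points of weight above $2k/\xi$; none of them is a candidate.

Cut the circle into equal arcs whose length is about a large constant times $k^2/n$, and whose number is a multiple of three. Let $U_i$ count the candidates of degree $k$ in arc $i$. Given $\eta'$, the variable $U_i$ depends only on the arcs $i-1,i,i+1$. So the $U_i$ in one residue class modulo three are conditionally independent.

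We first show that the $U_i$ are bounded. Subdivide the arcs into cells whose length is about a large constant times $k/n$. The expected number of candidates in a cell is $O(k^{1/2-\tau}\log^2n)\le n^{-c}$. For a large constant $j$, no cell contains more than $j$ candidates, except with probability $O(n^{-10})$.

If this holds and $U_i\ge3j^2$, then arc $i$ contains $j$ candidates of degree $k$ whose cells are pairwise at least three apart. For such candidates $y$, the set $B_y\cap\{w\le2\}$ has measure $\gtrsim k$ and misses the other $j-1$ balls. Conditioning on the points outside these $j$ sets shows that all $j$ degrees equal $k$ with probability $O(k^{-j/2})$. By the Mecke formula, the expected number of such tuples in an arc is $O((k^{1-\tau}\log^2n)^j)$. Enlarging $j$, we get
$$\mathbb P[\max_iU_i\ge3j^2]\lesssim n^{-10}.$$
Put $U_i'=\min(U_i,3j^2)$. By Cauchy–Schwarz, $\mathbb E\sum_i(U_i-U_i')\lesssim n^{-4}$.

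Next we compute the conditional mean. Let $\lambda_y'=\mathbb E\eta'(B_y)$ and $\omega=(\tau_*-1)/5$. For a candidate, $\lambda_y'\lesssim k^{2-\tau}\le k^{1-5\omega}$. By the Chernoff bound, $|\eta'(B_y)-\lambda_y'|\le k^{1/2-2\omega}$ except with negligible probability. By Markov's inequality, the candidates that violate this have measure at most one, again except with negligible probability.

For the other candidates we use the local limit theorem $q_i(t)=(2\pi t)^{-1/2}e^{-(i-t)^2/(2t)}+O(1/t)$, which gives
$$q_{k-\eta'(B_y)}(\lambda_y-\lambda'_y)=q_k(\lambda_y)+O(k^{-1/2-2\omega}).$$
Integrating over the candidates, we find that $\mathbb E[\sum_iU_i'\mid\eta']=(1+o(1))\mu$ with probability $1-O(n^{-4})$.

On this event, apply Bernstein's inequality conditionally to each of the three residue classes. A total deviation of $\varepsilon\mu/2$ has probability at most $6e^{-c\varepsilon^2\mu}$, which is negligible. This proves (4.10).

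*Necessity.* Suppose that the condition on $K$ fails. Along a subsequence we can choose an integer $K_1\asymp(n/\log n)^{1/(\tau+1)}$ with $2K_1\le K$. For $k\in[K_1,2K_1]$ we then have $\mu_k\asymp\log n$.

For distinct $k,l$ in this interval, let $\Phi(t,s)=\mathbb E\,e^{i(tF_k+sF_l)}$. Lemmas 4.1 and 4.3 give
$$\partial_t\Phi=i\mu_ke^{it}\Phi+O(n^{-c})\qquad\text{on }[-\pi,\pi]^2,$$
and the analogous equation holds in $s$. The factor $\exp(\mu_k(e^{it}-e^{it'}))$ has modulus at most one for $|t'|\le|t|\le\pi$. So solving these equations enlarges the error only by a constant factor. Fourier inversion gives, for some $c_0>0$ and uniformly in $a,a'$,
$$\mathbb P[F_k=a]=q_a(\mu_k)+O(n^{-c_0}),\qquad\mathbb P[F_k=a,\ F_l=a']=q_a(\mu_k)q_{a'}(\mu_l)+O(n^{-c_0}).$$
We may assume that $K_1\ge n^{c_0}$.

Let $a_k=\lceil(1+\varepsilon)\mu_k\rceil$. By Stirling's formula, $q_{a_k}(\mu_k)\ge n^{-c_0/4}$ if $\varepsilon>0$ is a small enough constant. Let $U$ count the $k\in[K_1,2K_1]$ with $F_k=a_k$. Then
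$$\mathbb EU\gtrsim K_1n^{-c_0/4},\qquad\operatorname{Var}U\le\mathbb EU+O(K_1^2n^{-c_0})=o((\mathbb EU)^2).$$
So, with high probability along the subsequence, some $k\le K$ has $F_k\ge(1+\varepsilon)\mu_k$. ∎
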